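# Condensation temperature of the dilute Bose gas: third order in the interaction and exact response to weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimensional reduction is used to extend the known results for the condensation temperature of the dilute Bose gas, both without and with disorder. For the homogeneous gas, $T_c$ is determined through third order in the scattering length, including the logarithm, the constant and the effective-range term. No nonperturbative input is needed beyond that of the second order. For delta-correlated disorder, an identity for the free energy expresses the initial slope of $T_c$ through constants of the clean gas. In the dilute limit this slope is $1.568(8)$ times the perturbative value, and its first correction in the scattering length is also obtained. For weak disorder correlated over many thermal wavelengths, the shift changes sign.

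---

The condensation temperature of a dilute Bose gas is governed by critical fluctuations, however weak the interaction. Its leading shift can be computed in a classical three-dimensional field theory [1], and a logarithm appears at the next order [2]. The most complete result is due to Arnold, Moore and Tomášik [3]. For density $n$, scattering length $a>0$ and $x=an^{1/3}$, it reads

$$
\frac{T_c}{T_c^0}=1+c_1x+(c_2'\ln x+c_2'')x^2+\cdots ,\tag{1}
$$

where $T_c^0$ is the ideal-gas value. Lattice simulations [4,5] supply the nonperturbative input, and $c_1=1.32(2)$, $c_2'=19.7518$, $c_2''=75.7(4)$. Later work recomputed these coefficients, for instance by resummation [6] and by the momentum-shell renormalization group (RG) [7]. It is known that the effective range $r_s$ enters at third order and three-body scattering at fourth order [8]. To our knowledge the third-order term has not been calculated; Ref. [3] left open even which powers of $\ln x$ it contains.

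Less is known for a Gaussian random potential with zero mean and $\langle V(\mathbf x)V(\mathbf x')\rangle=R_0\delta(\mathbf x-\mathbf x')$. Following Zobay [7], we use $\hat a=a/\lambda_T$, with $\lambda_T=(2\pi\hbar^2\beta/m)^{1/2}$, and $\varrho=m\beta R_0/4\pi\hbar^2a$. Let $d_1$ be the slope of $T_c/T_c^0$ in $\varrho$ at $\varrho=0$ and fixed $\hat a$. The perturbative condensation temperature of Lopatin and Vinokur [9] corresponds to

$$
d_1^{\rm pert}=-\frac{8\pi\hat a}{3\zeta(3/2)} .\tag{2}
$$

The one-loop RG calculation of Ref. [7] gave $d_1/d_1^{\rm pert}\approx0.7-90\hat a$, but its truncation is not controlled. Timmer, Pelster and Graham [10] conjectured that Eq. (2) receives nonperturbative contributions. The problem has also been studied with approximations for the condensed phase [11] and by path-integral simulations [12], which did not resolve the shift at very weak disorder.

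This paper obtains four results.

(i) The next term of Eq. (1) is

$$
\left[607(2)\ln x+1893(12)+2\pi\,\frac{r_s}{a}\right]x^3 .\tag{3}
$$

There is no $\ln^2x$ term. The coefficients are given exactly in terms of the two lattice constants used in Ref. [3] and explicit perturbative integrals.

(ii) At any fixed $\varrho$, the critical density through order $\hat a^2$ is reduced to two universal functions of the classical random theory. The coefficient of $\hat a^2\ln\hat a$ is found in closed form.

(iii) The initial slopes of both functions are fixed by the clean theory. This gives

$$
\frac{d_1}{d_1^{\rm pert}}=1.568(8)+\big[23.366\ln\hat a+97.3(3)\big]\hat a+\cdots ,\tag{4}
$$

which replaces the estimate of Ref. [7] and confirms the conjecture of Ref. [10].

(iv) The leading term of Eq. (4) is extended to disorder of finite range, where it can have either sign.

Our framework is the perturbative matching of Refs. [3,8]. We handle the additional loop by integration by parts, a technique from relativistic field theory [13]. The treatment of disorder builds on Harris's idea of expressing first-order impurity effects through quantities of the pure system [14]. As in Ref. [3], the results are asymptotic expansions derived in effective field theory, not mathematically rigorous theorems. Results (iii) and (iv) also use the standard scaling form of the free energy, stated below. Remainder estimates are understood up to logarithms.

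We begin with the clean gas. Lengths are measured in units of $\lambda_T/\sqrt{4\pi}$ and energies in units of $k_BT$, so that the action is

$$
S=\int_0^1\! d\tau\!\int\! d^dx\left[\psi^*(\partial_\tau-\nabla^2-\beta\mu)\psi+\frac\gamma2|\psi|^4\right],\qquad \gamma=16\pi^{3/2}\hat a .\tag{5}
$$

We regularize in $d=3-\epsilon$ dimensions and abbreviate

$$
\zeta=\zeta(1/2)=-1.46035,\qquad \zeta_{3/2}=\zeta(3/2),\qquad N=(4\pi)^{3/2}.
$$

A density in these units is converted to $n\lambda_T^3$ by multiplying by $N$. We compute $\delta=(n\lambda_T^3)_c-\zeta_{3/2}$.

At long distances the gas is described by

$$
S_3=\int d^dx\left[|\nabla\phi|^2+r|\phi|^2+\frac U2|\phi|^4\right].\tag{6}
$$

Let $F$ be its free energy density and $E=\partial_rF=\langle|\phi|^2\rangle$. The leading omitted operators are of the types $|\phi|^6$, $|\phi|^2|\nabla\phi|^2$ and $|\nabla^2\phi|^2$, with coefficients of order $\gamma^3$, $\gamma^2$ and $\gamma^2$. At criticality $U\simeq\gamma$ is the only scale, so they change $E$ by terms of order $\gamma^3U$, $\gamma^2U^2$ and $\gamma^2U^3$. Equation (6) therefore suffices at third order.

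Write $\int_q=\int d^dq/(2\pi)^d$. The classical bubble $B(q)=\int_kk^{-2}|\mathbf k+\mathbf q|^{-2}$ is proportional to $q^{-1-\epsilon}$ and equals $1/8q$ at $d=3$. For an arbitrary momentum $\Lambda$, define

$$
I=\int_{q<\Lambda}\frac{B(q)}{q^2}=-\frac1{16\pi^2}\left[\frac1{2\epsilon}+\ln\frac{\bar M}\Lambda+\frac12\right]+O(\epsilon),\tag{7}
$$

where $\bar M$ is the $\overline{\rm MS}$ scale.

References [3,4] use two real fields with coupling $u=3U$. In our notation their input is $2E_c/u=\kappa=-0.001198(17)$ and $r_c^{\overline{\rm MS}}(\bar M=u/3)/u^2=\mathcal R=0.001920(2)$. The bare mass is $r=r^{\overline{\rm MS}}+U^2/16\pi^2\epsilon$. Equivalently,

$$
E_c=\frac{b_1U}{128\pi^3},\qquad r_c=\frac{U^2}{8\pi^2}\left(\ln\frac\Lambda U+\ell_0\right)-2U^2I,\tag{8}
$$

with $b_1=192\pi^3\kappa=-7.13(10)$ and $\ell_0=72\pi^2\mathcal R-\frac12=0.8644(14)$.

The matching is done in strict perturbation theory: the mass is expanded out and scaleless integrals vanish. Let $n_h$ be the density computed in this way. All tadpoles are absorbed into $y=-\beta\mu+2\gamma n_h$, and the propagator is

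$$
G(Q)=\frac1{q^2+y-i\omega_j},\qquad Q=(\omega_j,\mathbf q),\quad\omega_j=2\pi j .
$$

We write $\bar G=G(-Q)$ and $\int_Q=\sum_j\int_q$. A prime on a diagram denotes $\partial_y$, and diagrams are evaluated at $y=0$ unless stated otherwise. Frequency sums are continued analytically by

$$
\sum_{j\ne0}(-i\omega_j)^{-s}=\frac{\zeta(1-s)}{\Gamma(s)} .\tag{9}
$$

The particle-hole and particle-particle bubbles are

$$
\Pi(Q)=\int_KG(K)G(K+Q),\qquad P(Q)=\int_KG(K)G(Q-K).
$$

Their regularized values at $Q=0$ are [3]

$$
\Pi_*=\int_QG^2=\frac\zeta N+O(\epsilon),\qquad P_*=\int_QG\bar G=\frac{2\Pi_*}{1-\epsilon}.\tag{10}
$$

At zero frequency, the zero mode contributes $B$ and the other modes contribute a series in $q^2$. Thus $\Pi_0(q)=B+\Pi_*+O(q^2)$ and $P_0(q)=B+P_*+O(q^2)$.

Through four loops there are three vacuum diagrams without tadpoles: the second-order diagram, the ladder and the ring. Their sum $\Phi$ and the corresponding self-energy at zero momentum are

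$$
\Phi=\int_Q\left[-\frac{\gamma^2}2\Pi^2+\frac{\gamma^3}3(P^3+4\Pi^3)\right],\qquad
\Sigma=\int_Q\left[-2\gamma^2\Pi+2\gamma^3(P^2+4\Pi^2)\right]G .\tag{11}
$$

We have $n_h=\int_QG+\Phi'$. Matching the two-point function gives $Zr=y+\Sigma(y)$, with $Z=1-2\gamma^2z$ and

$$
z=\int_Q\Pi\left(\frac4dq^2G^3-G^2\right)=\int_QP\left(\frac4dq^2G^3-G^2\right).
$$

The two forms arise from routing the external momentum through different lines.

For the four-point function, define

$$
A_1=\int_Q\Pi G^2,\qquad A_2=\int_QPG^2,\qquad A_3=\int_Q\Pi G\bar G .
$$

The vertex $2\gamma$ has the one-loop correction $-2\gamma^2P$ in the pair channel and $-4\gamma^2\Pi$ in each of the two particle-hole channels. At two loops, the chains give $2\gamma^3P_*^2+16\gamma^3\Pi_*^2$. Inserting a crossed-channel correction at either end of a bubble gives $16\gamma^3A_3$ for the pair bubble and $8\gamma^3(2A_1+A_2)$ for each particle-hole bubble. Hence

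$$
Z^2U=\gamma-\gamma^2(P_*+4\Pi_*)+\gamma^3\left[P_*^2+8\Pi_*^2+8(2A_1+A_2)+8A_3\right].\tag{12}
$$

The full density follows by differentiating the grand potential:

$$
n=n_h+\frac{r'E+U'\,\partial_UF}{1-2\gamma n_h'} .
$$

At the transition $U'$ and $\partial_UF$ are both of second order, so their product can be dropped. Moreover, $y=r_c-\Sigma+O(\gamma^4)$ is of second order, so $n_h$ is needed only to linear order in $y$. We obtain

$$
n_c=\frac{\zeta_{3/2}}N+J-\Pi_*r_c+\frac{1+\Sigma'}{Z(1+2\gamma\Pi_*)}E_c+O(\gamma^4),\qquad J=\Phi'+\Pi_*\Sigma .\tag{13}
$$

Two identities make the evaluation of Eq. (13) short. With $\theta=q\,\partial_q$, they are

$$
\int_KG(K)^2G(K+Q)=G(Q)\left[\Pi_*-(\theta+1)\Pi\right],\tag{14a}
$$

$$
2\int_KG(K)^2G(Q-K)=G(Q)\left[2\Pi_*-(\theta+1-\epsilon)P\right].\tag{14b}
$$

To derive the first, integrate by parts to get $\theta\Pi=\int_K2\mathbf k\cdot\mathbf q\,G(K)^2G(K+Q)$. Then insert $2\mathbf k\cdot\mathbf q=G(K+Q)^{-1}-G(K)^{-1}-G(Q)^{-1}$.

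For the second, put $\tilde K=Q-K$. The vanishing of $\int_K\nabla_{\mathbf k}\cdot[\tilde{\mathbf k}\,G(K)G(\tilde K)]$ gives

$$
(d+\theta)P+2\int_K2\mathbf k\cdot\tilde{\mathbf k}\,G(K)^2G(\tilde K)=0 .
$$

Inserting $2\mathbf k\cdot\tilde{\mathbf k}=G(Q)^{-1}-G(K)^{-1}-G(\tilde K)^{-1}$ yields Eq. (14b).

We apply these identities first to the two-loop integrals. Multiply Eq. (14a) with $Q\to-Q$, and Eq. (14b), by $G(Q)$ and integrate over $Q$. The left-hand sides become $A_2$ and $2A_1$. On the right-hand sides use

$$
\int_qf\,\theta g=-\int_qg\,(d+\theta)f,\qquad \theta G=-2q^2G^2,\qquad 2q^2G\bar G=G+\bar G .
$$

The result is

$$
A_2=\Pi_*P_*-\epsilon A_3-2A_1,\qquad 2A_1=2\Pi_*^2-(1-\epsilon)A_2-d\,z .
$$

None of these integrals is logarithmically divergent, so we may set $\epsilon=0$. It follows that $2A_1+A_2=2\Pi_*^2$ and $z=0$. Since $\gamma\Pi_*=2\zeta\hat a$, we find through relative order $\hat a^2$

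$$
Z=1,\qquad\Sigma'=2\gamma^2(2A_1+A_2)=16\zeta^2\hat a^2,\qquad
\frac U\gamma=1-12\zeta\hat a+112\zeta^2\hat a^2+8\gamma^2A_3 .\tag{15}
$$

Next consider $J$. By Eq. (11),

$$
J=\int_Q\left[(-\gamma^2\Pi+4\gamma^3\Pi^2)(\Pi'+2\Pi_*G)+\gamma^3P^2(P'+2\Pi_*G)\right].
$$

Equation (14b) gives $P'+2\Pi_*G=G(\theta+1-\epsilon)P$. Since $\Pi$ is even in $Q$, Eq. (14a) allows us to replace $\Pi'+2\Pi_*G$ by $2G(\theta+1)\Pi$. One more integration by parts gives

$$
J=-\gamma^2\!\int_Q\left[2q^2G^2-(1-\epsilon)G\right]\Pi^2
+\frac{2\gamma^3}3\!\int_Q\left[q^2G^2(P^3+8\Pi^3)-\epsilon\,G(P^3-4\Pi^3)\right].\tag{16}
$$

Poles in $\epsilon$ come only from the terms proportional to $B/q^2$ at $j=0$ and $q<\Lambda$. The last term of Eq. (16) drops out, because $P_*^2-4\Pi_*^2=O(\epsilon)$. The other terms contribute

$$
\left[-2\gamma^2(1+\epsilon)\Pi_*+2\gamma^3(P_*^2+8\Pi_*^2)\right]I .
$$

By Eqs. (8) and (12), the term $-\Pi_*r_c$ in Eq. (13) contains $2\Pi_*[\gamma^2-2\gamma^3(P_*+4\Pi_*)]I$. Using $P_*-2\Pi_*=\epsilon P_*$, the sum of the two is

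$$
\left[-2\epsilon\gamma^2\Pi_*+2\gamma^3P_*(P_*-2\Pi_*)\right]I\;\longrightarrow\;\frac{\gamma^2\Pi_*}{16\pi^2}-\frac{\gamma^3\Pi_*^2}{4\pi^2}.\tag{17}
$$

The cancellation of the poles checks the four-loop weights in Eq. (11) against the vertex matching.

Everything else can be evaluated at $d=3$ with $\Lambda\to0$. Powers of $1/\Lambda$ cancel between the regions $q<\Lambda$ and $q>\Lambda$, and $\ln\Lambda$ cancels against Eq. (8). Let "f.p." denote the limit of the integral over $q>\Lambda$ with these terms removed. With $\hat\Pi=N\Pi$ and $\hat P=NP$, three numbers remain:

$$
\begin{aligned}
X_2&={\rm f.p.}\int dq\,q^2\sum_j(2q^2G^2-G)\hat\Pi^2=-20.49(1),\\
X_3&={\rm f.p.}\int dq\,q^4\sum_jG^2(\hat P^3+8\hat\Pi^3)=710.9(2),\\
Y&={\rm f.p.}\int dq\,q^2\sum_jG\bar G\,\hat\Pi=0.818(2).
\end{aligned}\tag{18}
$$

They are evaluated in the Appendix. The last one enters through $8\gamma^2A_3=128Y\hat a^2/\sqrt\pi$.

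It remains to include the effective range, which we count as $r_s=O(a)$. In ordinary units, the coupling at relative wave number $k$ is $g(1+ar_sk^2/2)$, with $g=4\pi\hbar^2a/m$. The correction is already of third order, so its Hartree-Fock self-energy suffices. For occupation numbers $n_k$ this is $\frac14gar_s\int_kn_k|\mathbf p-\mathbf k|^2$. Its constant part shifts $\mu$, and its $p^2$ part gives $m/m^*=1+2\pi a^2r_sn$. It therefore changes $T_c/T_c^0$ by $2\pi a^2r_sn$.

Collecting all terms, with $L=\ln(16\pi^{3/2}\hat a)-\ell_0=\ln\hat a+3.6253(14)$, we arrive at

$$
\begin{aligned}
\delta={}&b_1\hat a+\left[32\pi\zeta\left(L+\tfrac12\right)-16\zeta b_1-\frac{16X_2}{\sqrt\pi}\right]\hat a^2\\
&+\left[-768\pi\zeta^2\left(L+\tfrac23\right)+\left(192\zeta^2+\frac{128Y}{\sqrt\pi}\right)b_1+\frac{64X_3}{3\sqrt\pi}-3\pi\zeta_{3/2}^2\frac{r_s}a\right]\hat a^3+O(\hat a^4).
\end{aligned}\tag{19}
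$$

The first bracket equals $-146.81\ln\hat a-587.3$. The second equals $-5145.5\ln\hat a-16870(50)-64.32\,r_s/a$.

To pass to $T_c$, write $\delta/\zeta_{3/2}=\sum_ke_k\hat a^k$, where $e_2$ and $e_3$ are linear in $\ln\hat a$. We have $T_c/T_c^0=(1+\delta/\zeta_{3/2})^{-2/3}$ and $\hat a=\hat a_0(T_c/T_c^0)^{1/2}$, with $\hat a_0=x\zeta_{3/2}^{-1/3}$. Iteration gives

$$
\begin{aligned}
\frac{T_c}{T_c^0}={}&1-\tfrac23e_1\hat a_0+\left(\tfrac79e_1^2-\tfrac23e_2\right)\hat a_0^2\\
&+\left(-\tfrac23e_3+\tfrac{16}9e_1e_2+\tfrac29e_1\frac{de_2}{d\ln\hat a}-\tfrac{88}{81}e_1^3\right)\hat a_0^3+O(x^4),
\end{aligned}\tag{20}
$$

with the $e_k$ evaluated at $\hat a_0$. Writing the new term as $(c_3'\ln x+c_3''+2\pi r_s/a)x^3$, the coefficients are

$$
\begin{array}{lcll}
c_1&=&1.32(2)&[1.32],\\
c_2'&=&19.7518&[19.7518],\\
c_2''&=&75.7(4)&[75.7],\\
c_3'&=&607(2),&\\
c_3''&=&1893(12).&
\end{array}
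$$

The values in brackets are those of Ref. [3]. The agreement for $c_2''$ tests both our reduction and the method of the Appendix, since that work evaluates the second-order diagrams differently. The errors are dominated by that of $\kappa$. A recent redetermination of the critical mass [15] corresponds to lowering $\ell_0$ by $0.013$. Adopting it would add $8$ to $c_3''$ and $0.3$ to the constant $97.3$ in Eq. (4).

The third order matters already at small $x$. For hard spheres, $r_s=2a/3$, the three successive terms at $x=0.01$ are $0.0132$, $-0.0015$ and $-0.0009$. Near $x=0.02$, where the second-order term happens to vanish, the third-order term is about $15\%$ of the linear shift.

We next include the random potential. In our units its variance is $w=\varrho\gamma$, and we let $\hat a\to0$ at fixed $\varrho$. The mass $r$ in Eq. (6) acquires a delta-correlated random part of variance $W$, and $F$ and $E$ now denote disorder averages.

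The logarithmically divergent two-loop self-energy of the classical theory has weight $2U^2-4UW+W^2$. The three terms come from the clean diagram, from the screening of one disorder line by a bubble, and from two crossed disorder lines. By dimensional analysis, Eq. (8) generalizes to

$$
\begin{aligned}
E_c&=\frac{U\,b(W/U)}{128\pi^3},\\
r_c&=(2U^2-4UW+W^2)\left(\frac1{16\pi^2}\ln\frac\Lambda U-I\right)+\frac{U^2}{8\pi^2}\,\ell(W/U).
\end{aligned}\tag{21}
$$

Here $b$ and $\ell$ are universal functions with $b(0)=b_1$ and $\ell(0)=\ell_0$.

Disorder lines carry no frequency. At one loop they therefore add only scaleless integrals to $U$, $Z$ and $\Sigma$. The Hartree field screens the potential by the factor $1-2\gamma\Pi_0(q)$, so that

$$
W=w(1-8\zeta\hat a),\qquad W/U=\varrho(1+4\zeta\hat a).
$$

Equation (13) remains valid through second order, with the additions

$$
\Delta\Phi=-\frac w2\int_q\Pi_0+\gamma w\int_q\Pi_0^2+\Phi_{ww},\qquad \Delta\Sigma=4\gamma w\int_q\frac{\Pi_0}{q^2}.
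$$

The term $\Phi_{ww}$, of order $w^2$, is treated in the Appendix. By Eq. (14a), the contribution to $J$ of order $w$ is

$$
-w\int_q\frac{(\theta+1)\Pi_0}{q^2}=-w\epsilon\int_q\frac{\Pi_0}{q^2}\;\longrightarrow\;\frac w{32\pi^2}.\tag{22}
$$

This adds $4\pi\varrho\hat a$ to $\delta$, which is exactly the perturbative shift (2).

The contribution of order $\gamma w$ is $2\gamma w\int_q\Pi_0(\Pi_0'+2\Pi_*/q^2)$. This is $-2\varrho$ times the $j=0$ part of the clean $\gamma^2$ term. The $UW$ pole in Eq. (21) is likewise $-2\varrho$ times the clean one, so the steps leading to Eq. (17) apply unchanged. We find

$$
\begin{aligned}
\delta={}&\left[4\pi\varrho+b(\varrho)\right]\hat a
+\Big\{32\pi\zeta\left[\left(1-2\varrho+\tfrac12\varrho^2\right)\ln(16\pi^{3/2}\hat a)-\ell(\varrho)\right]\\
&-16\zeta\,b(\varrho)+4\zeta\varrho\,b'(\varrho)+H_0-2H_1\varrho+H_2\varrho^2\Big\}\hat a^2+O(\hat a^3).
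\end{aligned}\tag{23}
$$

With $X_2^{(0)}=-20.56$ denoting the $j=0$ part of $X_2$ and $\gamma_E$ Euler's constant,

$$
H_0=16\pi\zeta-\frac{16X_2}{\sqrt\pi}=111.6,\qquad H_1=16\pi\zeta-\frac{16X_2^{(0)}}{\sqrt\pi}=112.2,
$$

$$
H_2=-4\pi\zeta\left[1+\frac\pi2-\gamma_E+\ln(128\pi)\right]=146.6 .
$$

We do not determine the functions $b$ and $\ell$ at general $\varrho$. Their initial slopes, however, follow from the clean theory. Gaussian integration by parts in the random mass gives

$$
\partial_WF=-\tfrac12\left[\langle|\phi|^4\rangle-\langle|\phi|^2\rangle^2\right]_{\rm av},
$$

where both terms are taken at a single point because the disorder is delta correlated. We also have $\partial_UF=\frac12[\langle|\phi|^4\rangle]_{\rm av}$. Let $\partial_+=\partial_U+\partial_W$, evaluated at $W=0$. Then, for every $r$,

$$
\partial_+F=\tfrac12E^2 .\tag{24}
$$

The clean model has specific-heat exponent $\alpha=-0.0151(3)$ [16], so weak disorder is irrelevant at its fixed point [14]. We use the corresponding standard scaling form [17]. With $t=r-r_c(U,W)$, it states that

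$$
F=F_c+E_ct+f(t;U,W),
$$

where $r_c$, $F_c$ and $E_c$ are differentiable in the couplings. At $W=0$ and fixed $t$, the quantities $f$, $\partial_Uf$ and $\partial_Wf$ are $O(t^2)$, and

$$
E-E_c=Ct+C_\pm|t|^{1-\alpha}+o(|t|^{1-\alpha}),\qquad C_\pm\neq0,
$$

for the two signs of $t$. Inserting this form into Eq. (24) and subtracting the value at $t=0$ gives

$$
t\,\partial_+E_c=(E_c+\partial_+r_c)(E-E_c)+O(t^2).
$$

Since $1<1-\alpha<2$, no other term can cancel the one proportional to $|t|^{1-\alpha}$. Its coefficient must vanish, so $\partial_+r_c=-E_c$. The linear term then gives $\partial_+E_c=0$. With Eq. (21), these two relations become

$$
b'(0)=-b_1,\qquad \ell'(0)=1-2\ell_0-\frac{b_1}{16\pi}.\tag{25}
$$

To first order, disorder thus affects the classical critical density only through the replacement $U\to U-W$.

This can be checked without the scaling form in the limit of many components, where the clean problem is solvable [18]. For $\mathcal N\to\infty$ complex fields, the momentum-dependent part of the critical self-energy to first order in $W$ is

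$$
\Sigma(p)=\int_q\frac1{|\mathbf p+\mathbf q|^2}\left[\frac U{1+\mathcal NUB}-\frac W{(1+\mathcal NUB)^2}\right].
$$

The second term is $-W\partial_U$ applied to the first. Hence $E_c=-\mathcal N\int_p[\Sigma(p)-\Sigma(0)]/p^4$ obeys the same replacement rule.

We now insert Eq. (25) into Eq. (23) and use $d_1/d_1^{\rm pert}=(1+\delta/\zeta_{3/2})^{-5/3}\,\partial_\varrho\delta/4\pi\hat a$. The result is

$$
\frac{d_1}{d_1^{\rm pert}}=1-\frac{b_1}{4\pi}
+\left[-16\zeta\left(L+\tfrac12\right)+\frac{7\zeta b_1-H_1}{2\pi}-\frac{5b_1}{3\zeta_{3/2}}\left(1-\frac{b_1}{4\pi}\right)\right]\hat a+O(\hat a^2),\tag{26}
$$

whose numerical form is Eq. (4). The term $-b_1/4\pi=0.568(8)$ is the nonperturbative contribution. It comes from momenta of order $U$, where the interaction screens the disorder. It survives as $a\to0$ in the regime $\varrho\ll1$, but is lost if one sets $a=0$ from the start. At $\hat a=4.9\times10^{-4}$, the main example of Ref. [7], Eq. (26) gives $1.53$, whereas the RG estimate is about $0.66$.

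Finally, let the disorder have a smooth spectrum $w\,c(q)$, with $c(0)=1$ and correlation length $\xi$. We take $\hat a\to0$ at fixed $\xi/\lambda_T$. On the scale $1/U$ the disorder is still delta correlated, with $W=w$ at leading order, so Eq. (25) applies. The first-order matching terms are now $\Delta\Phi=-\frac w2\int_qc\,\Pi_0$ and $\Delta\Sigma=-w\int_qc/q^2$. Their contribution to $J$ is the first integral of Eq. (22) with $c(q)$ inserted. Because $(\theta+1)B=-\epsilon B$, the region $q<\Lambda$ gives $w\epsilon I\to-w/32\pi^2$. Adding the region $q>\Lambda$, we obtain

$$
\lim_{\hat a\to0}\frac{d_1}{d_1^{\rm pert}}=2\bar c-1-\frac{b_1}{4\pi},\qquad
\bar c=-\pi^{-3/2}\int_0^\infty dq\,c(q)\,\partial_q(q\hat\Pi_0).\tag{27}
$$

For delta-correlated disorder $\bar c=1$, and we recover the leading term of Eq. (26). For a rapidly decreasing spectrum with $\xi\gg\lambda_T$, one has $\bar c=O(\lambda_T/\xi)$, and the ratio tends to $-0.432(8)$. Sufficiently weak disorder with $\lambda_T\ll\xi\ll\lambda_T^2/a$ therefore raises the condensation temperature.

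To summarize, we have extended the expansion of $T_c$ for the homogeneous Bose gas by one full order, Eqs. (19) and (20). For the disordered gas we have derived the second-order formula (23) and the initial slopes (26) and (27). The third-order term and these slopes require only the two constants $\kappa$ and $\mathcal R$ of the clean classical theory. Simulations of the classical random model would give the functions $b$ and $\ell$, and with them the result for all $\varrho$.

## APPENDIX

Here we evaluate the constants (18) and the term $\Phi_{ww}$. The numerical values were obtained by hand from the series below. Their quoted uncertainties are truncation estimates, not rigorous bounds. They are much smaller than the lattice errors: $X_3$ would have to change by about $4$ to affect Eq. (19) as much as the error of $\kappa$.

With $n_k=(e^{k^2}-1)^{-1}$, the internal frequency sums give

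$$
\Pi=\int_k\frac{n_k-n_{|\mathbf k+\mathbf q|}}{2\mathbf k\cdot\mathbf q+q^2-i\omega_j},\qquad
P=\int_k\frac{1+2n_k}{k^2+|\mathbf q-\mathbf k|^2-i\omega_j}.
$$

At $d=3$ both reduce to the function

$$
h(p)=-\frac1{\sqrt\pi}\int_{-\infty}^\infty dk\,\frac{\ln(1-e^{-k^2})}{p-k},\qquad{\rm Im}\,p>0 .
$$

For $\Pi$ one integrates over the components of $\mathbf k$ transverse to $\mathbf q$. For $P$ one integrates over angles and then by parts. With $p_j=i|\omega_j|/2q+i0$ and $\sigma=(q^2/4-i\omega_j/2)^{1/2}$, this gives

$$
\hat\Pi=\frac{h(p_j+\frac q2)-h(p_j-\frac q2)}{2q},\qquad
\hat P=-\sqrt\pi\,\sigma+M,\qquad M=\frac{h(i\sigma+\frac q2)-h(i\sigma-\frac q2)}q .\tag{A1}
$$

For large $p$, $h(p)\sim\sum_k\mu_kp^{-2k-1}$ with $\mu_k=2^{-k}(2k-1)!!\,\zeta(k+\frac32)$. On the real axis, ${\rm Re}\,h=2\sum_{l\ge1}D(\sqrt l\,p)/l$, where $D$ is Dawson's integral. A Mellin transformation of this sum gives, for $|p|^2<2\pi$,

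$$
h(p)=2i\sqrt\pi\ln(-ip)-i\sqrt\pi\ln\frac{p^2}{1-e^{-p^2}}+2\sum_{k\ge0}\frac{(-2)^k\zeta(\frac12-k)}{(2k+1)!!}p^{2k+1}.
$$

At $j=0$ it follows that

$$
\begin{aligned}
\hat\Pi_0&=\frac{\pi^{3/2}}q+\sum_{k\ge0}\frac{(-\frac12)^k\zeta(\frac12-k)}{(2k+1)!!}q^{2k},&&q^2<8\pi,\\
\hat P_0&=\frac{\pi^{3/2}}q+2\sum_{k\ge0}\frac{(-1)^{\lfloor k/2\rfloor}\zeta(\frac12-k)}{(2k+1)!!}q^{2k},&&q^2<4\pi .
\end{aligned}\tag{A2}
$$

The $j=0$ integrands of $X_2$, $X_3$ and $Y$ are $\hat\Pi_0^2$, $\hat P_0^3+8\hat\Pi_0^3$ and $\hat\Pi_0/q^2$. For $q<2$ we integrate them term by term using Eq. (A2).

For $q>2$, the two nondecaying terms $-\pi^{3/2}q^3/8+3\pi\mu_0/2$ of $\hat P_0^3$ are integrated in dimensional regularization. The remainder is integrated by Simpson's rule in $v=2/q$. The required values follow from Eq. (A2) and the large-$p$ series:

| $v$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
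| $q^2\hat\Pi_0$ | 5.225 | 5.316 | 5.739 | 6.044 | 5.820 |
| $q^2M$ at $j=0$ | 5.225 | 5.181 | 5.040 | 4.802 | 4.510 |

For $j\ne0$ we use the asymptotic series

$$
\hat\Pi\sim\sum_k\mu_k(4q^2)^k\left(G^{2k+1}+\bar G^{2k+1}\right),
$$

$$
M\sim2\mu_0G+\mu_1(8q^2G^3-12G^2)+\mu_2(32q^4G^5-80q^2G^4+40G^3)+\cdots .
$$

Each $q$ integral is then a beta function or an elementary integral, multiplied by a power of $\omega_j$. These powers are summed with Eq. (9) and with $\sum_{j\ne0}|\omega_j|^{-s}=2\zeta(s)/(2\pi)^s$.

The one exception is the $M$-independent term of $\hat P^3$. Its $q$ integral is $-\frac3{32}\pi^{3/2}(-i\omega_j)^2\ln(-i\omega_j)$ plus a multiple of $\omega_j^2$. By Eq. (9) and its derivative at $s=-2$, the sum over $j$ is $\frac3{16}\pi^{3/2}\zeta(3)=1.26$. The terms of $\hat P^3$ that are linear, quadratic and cubic in $M$ give, order by order in $1/\omega_j$,

$$
16.03+4.99-0.34-0.01,\qquad 8.20-0.82+0+0.02,\qquad -0.10-0.02+0.01 .
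$$

The corresponding series are $0.70+0.06-0.03$ for $8\hat\Pi^3$, $0+0.069+0.002$ for $X_2$, and $0.481-0.010-0.002$ for $Y$. Altogether:

| | $j=0,\ q<2$ | $j=0,\ q>2$ | $j\ne0$ | total |
|---|---|---|---|---|
| $X_2$ | $-22.01$ | $1.45$ | $0.07$ | $-20.49$ |
| $X_3$, term $\hat P^3$ | $155.2$ | $-32.4$ | $29.2$ | $152.0$ |
| $X_3$, term $8\hat\Pi^3$ | $547.7$ | $10.5$ | $0.7$ | $558.9$ |
| $Y$ | $0.102$ | $0.246$ | $0.470$ | $0.818$ |

For the term of order $w^2$, let $m_j=(y-i\omega_j)^{1/2}$ and $G_j(R)=e^{-m_jR}/4\pi R$. Averaging the fourth-order term of ${\rm Tr}\ln(G^{-1}+V)$ gives

$$
\Phi_{ww}=-\frac{w^2}4\sum_{j\ne0}\left[2\left(\frac{m_j}{4\pi}\right)^2\frac1{8\pi m_j}+\int d^3R\,G_j^4\right].
$$

The last integral contains the ultraviolet subdivergence $\int d^3R\,G_j^3$, which is removed by the term $W^2I$ of Eq. (21). After this subtraction $\int d^3R\,G_j^3=\ln(\Lambda/3m_j)/16\pi^2$, which is the value it takes with the cutoff $R>e^{-\gamma_E}/\Lambda$. With the same cutoff, the $m_j$-dependent part of $\int d^3R\,G_j^4$ is $-4m_j[\ln(\Lambda/4m_j)+1]/(4\pi)^3$. The contribution to $n_c$ is therefore

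$$
\Phi_{ww}'=\frac{w^2}{128\pi^3}\sum_{j\ne0}\frac1{m_j}\left(\ln\frac\Lambda{4m_j}-\frac14\right).
$$

We evaluate the sum with Eq. (9) and its derivative at $s=\frac12$, using $\zeta'(\frac12)/\zeta(\frac12)=\frac\pi4+\frac12\gamma_E+\frac12\ln8\pi$. This gives $N\Phi_{ww}'=(16\pi\zeta\ln\Lambda+H_2)\varrho^2\hat a^2$. The $\ln\Lambda$ cancels against $-N\Pi_*r_c$, leaving the $\varrho^2$ terms of Eq. (23).

---

[1] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[2] M. Holzmann, G. Baym, J.-P. Blaizot, and F. Laloë, Phys. Rev. Lett. **87**, 120403 (2001).

[3] P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[4] P. Arnold and G. Moore, Phys. Rev. Lett. **87**, 120401 (2001); Phys. Rev. E **64**, 066113 (2001).

[5] V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **87**, 120402 (2001).

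[6] B. Kastening, Phys. Rev. A **69**, 043613 (2004).

[7] O. Zobay, Phys. Rev. A **73**, 023616 (2006); arXiv:cond-mat/0604550.

[8] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).

[9] A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. **88**, 235503 (2002).

[10] M. Timmer, A. Pelster, and R. Graham, Europhys. Lett. **76**, 760 (2006).

[11] G. M. Falco, A. Pelster, and R. Graham, Phys. Rev. A **75**, 063619 (2007).

[12] S. Pilati, S. Giorgini, and N. Prokof'ev, Phys. Rev. Lett. **102**, 150402 (2009); S. Pilati, S. Giorgini, M. Modugno, and N. Prokof'ev, New J. Phys. **12**, 073003 (2010).

[13] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B **192**, 159 (1981).

[14] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[15] *Lattice corrections and the determination of critical couplings in two- and three-dimensional $\phi^4$ theories*, arXiv:2612.50183.

[16] M. Campostrini, M. Hasenbusch, A. Pelissetto, and E. Vicari, Phys. Rev. B **74**, 144506 (2006).

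[17] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).

[18] G. Baym, J.-P. Blaizot, and J. Zinn-Justin, Europhys. Lett. **49**, 150 (2000).
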